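\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bX}{\bar X}
\newcommand{\bF}{\bar{\mathcal F}}
\newcommand{\dsk}{d_{Sk}}

\title{Approximation of the distribution of a stationary Markov process:\\
a short proof by averaging martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pag\`es and Panloup proved that if the weighted empirical measures of a
decreasing step scheme converge a.s.\ to the invariant distribution of a Feller
process, then their path space versions converge a.s.\ to the law of the
stationary process. We give a short proof of this theorem. Sampling the scheme
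along a shifted regular grid turns the error series into an average of ordinary
martingales, so that a single maximal inequality handles both bounded and
unbounded functionals. Two of the four stability conditions of the original
statement are no longer needed, and a third is weakened to a first moment bound.

\medskip\noindent
\emph{Keywords:} decreasing step; empirical measure; martingale; Skorokhod
space; stationary process.
\end{abstract}

\section{Introduction}

\subsection{Objectives and motivations}

This paper concerns the simulation of a c\`adl\`ag Feller Markov process $(X_t)$
on $\R^d$ in its stationary regime. Pag\`es and Panloup \cite{PP09} approximate
the stationary law $\PP_{\nu_0}$ by running one trajectory of a discretization
scheme and averaging over its time shifts. Their main result
\cite[Theorem 1]{PP09} says that these averages converge a.s.\ on the path space
once their time $0$ marginals converge to the invariant distribution $\nu_0$.
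Our aim is to give a simpler proof of the whole of this result. In particular,
we include unbounded functionals, which are needed in option pricing and account
for much of the length of the original argument. We also recover
\cite[Theorem 2]{PP09}, in which the marginals are only assumed to be tight.

\subsection{Background and construction of the procedure}

The marginal procedure was introduced for Brownian diffusions by Lamberton and
Pag\`es \cite{LP02}. It was extended by Lemaire \cite{Lem}, by Panloup
\cite{Pan} for L\'evy-driven SDE's, and by Pag\`es and Rey \cite{PR} for general
Feller processes. These works give Lyapunov conditions for the marginal
convergence, which is an assumption in \cite{PP09} and here. On the path space,
Pag\`es and Panloup \cite{PP12} later obtained a central limit theorem for
diffusions. Cohen and Panloup \cite{CP} studied constant step schemes with
Gaussian noise, and Bena\"{\i}m, Bouguet and Cloez \cite{BBC} proved convergence
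in distribution of the shifted scheme. For the general a.s.\ theorem, we know of
no earlier proof other than the original one.

Let us describe the procedure. Let $(\gamma_n)_{n\ge1}$ be a non-increasing
sequence of positive steps with limit $0$, and let $(\eta_n)_{n\ge1}$ be a
sequence of positive weights. We set $\Gamma_0=0$ and assume throughout that
\[
\Gamma_n:=\sum_{k=1}^n\gamma_k\longrightarrow+\infty,\qquad
H_n:=\sum_{k=1}^n\eta_k\longrightarrow+\infty .
\]
The scheme $(\bX_t)_{t\ge0}$ is an $\R^d$-valued process which is constant on
each interval $[\Gamma_{k-1},\Gamma_k)$. Its natural filtration is denoted by
$(\bF_t)$ and its shifts by $\bX^{(k)}_t:=\bX_{\Gamma_k+t}$. The empirical
measures on $\D:=\D(\R_+,\R^d)$ and their marginals at time $t$ are
\[
\nu^{(n)}:=\frac1{H_n}\sum_{k=1}^n\eta_k\,\delta_{\bX^{(k-1)}},\qquad
\nu^{(n)}_t:=\frac1{H_n}\sum_{k=1}^n\eta_k\,\delta_{\bX^{(k-1)}_t}.
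\]

\subsection{Method of proof and notation}

Let $F$ depend only on the path on $[0,T]$. The difficulty is to replace each
term $F(\bX^{(k-1)})$ of $\nu^{(n)}(F)$ by its conditional expectation given
$\bF_{\Gamma_{k-1}}$. The errors are not martingale differences, because the
window $[\Gamma_{k-1},\Gamma_{k-1}+T]$ overlaps more and more of the other
windows as $k$ grows. In \cite[Lemma 2]{PP09}, a second conditioning splits
their sum into two parts. One is a boundary term, controlled in $L^s$ by a
Borel--Cantelli argument and a count of the overlaps. The other is a triangular
array, controlled by expanding its covariances. For unbounded $F$, each part
requires its own summability assumption. In \cite[Lemma 1]{PP12}, which treats
diffusions, bounded $F$ and $\eta_n=\gamma_n$, the terms are grouped into blocks
of duration $T$, and this leads to two martingales and a boundary term.

We proceed differently. Put $L=T+\gamma_1$, and let $I(u)$ be the set of indices
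$k$ such that $[\Gamma_{k-1},\Gamma_k)$ contains one of the points
$u,u+L,u+2L,\dots$ The windows with indices in $I(u)$ are disjoint, so the
corresponding errors \emph{are} martingale differences. Moreover, for any
sequence $(Z_k)$,
\begin{equation}\label{eq:average}
\sum_{k=1}^n\gamma_kZ_k=\int_0^L\ \sum_{k\le n,\ k\in I(u)}Z_k\ du .
\end{equation}
Martingale inequalities therefore pass to the full sum by convexity. There is no
boundary term and no covariance to estimate.

Writing a dependent sum as an average of better behaved subsums is an idea of
Hoeffding \cite[Section 5]{Hoe}, developed by Janson \cite{Jan}; see also Vovk
\cite{Vov} for martingale differences with a constant delay. The set $I(u)$ is a
systematic sample with unequal probabilities, in the sense of Madow \cite{Mad}.
Our contribution is to use \eqref{eq:average} in place of \cite[Lemma 2]{PP09}.
The remaining steps (comparison of the scheme with the process on compact sets,
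truncation of the horizon, uniform integrability, and the change of index which
gives invariance) follow the plan of \cite{PP09}. They are proved in full below,
and no result of that paper is used in our proofs.

We write $X^x$ for the process started at $x$, $(P_t)$ for its semigroup and
$\PP_\mu$ for its law on $\D$ when the initial distribution is $\mu$. For
$\alpha\in\D$, $F:\D\to\R$ and $T>0$, we set
\[
\|\alpha\|_T=\sup_{0\le t\le T}|\alpha(t)|,\qquad
\alpha^T(t)=\alpha(t\wedge T),\qquad F_T(\alpha)=F(\alpha^T),
\]
with the conventions $\alpha^\infty=\alpha$ and $F_\infty=F$. The space $\D$
carries the Skorokhod topology, and ``$Sk$-continuous'' refers to this topology.
It is a Polish space whose Borel $\sigma$-field is generated by the coordinates.
Its usual metric satisfies
$\dsk(\alpha,\beta)\le\int_0^\infty e^{-u}(1\wedge\|\alpha-\beta\|_u)\,du$, as
one sees by taking the identity as time change (see
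\cite[Sections 3.5 and 3.7]{EK}). Hence
\begin{equation}\label{eq:metric}
\dsk(\alpha^T,\beta^T)\le1\wedge\|\alpha-\beta\|_T,\qquad
\dsk(\alpha,\alpha^T)\le e^{-T}.
\end{equation}

Section \ref{sec:results} contains the statements and compares them with those
of \cite{PP09}. The proofs are given in Section \ref{sec:proofs}.

\section{General results}\label{sec:results}

\subsection{Weak convergence to the stationary regime}

The following assumptions, and their labels, are those of \cite{PP09}. The first
two are alternative conditions on the marginals.

\medskip\noindent
$\mathbf{(C_{0,1})}$: $(X_t)$ has exactly one invariant distribution $\nu_0$,
and a.s.\ $\nu_0^{(n)}$ converges weakly to $\nu_0$.

\medskip\noindent
$\mathbf{(C_{0,2})}$: Almost surely, the sequence $(\nu_0^{(n)})_{n\ge1}$ is
tight.

\medskip\noindent
The other three concern the flow, the scheme and the weights.

\medskip\noindent
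$\mathbf{(C_1)}$: For all $x_0\in\R^d$ and $T>0$, $\|X^x-X^{x_0}\|_T\to0$ in
probability as $x\to x_0$.

\medskip\noindent
$\mathbf{(C_2)}$: The scheme is a non-homogeneous Markov process, and there are
processes $Y^{(n,x)}$, $n\ge0$, $x\in\R^d$, such that
\begin{itemize}
\item[(i)] the law of $Y^{(n,x)}$ is the conditional law of $\bX^{(n)}$ given
$\bX_{\Gamma_n}=x$;
\item[(ii)] for all compact $K\subset\R^d$ and $T>0$,
$\sup_{x\in K}\|Y^{(n,x)}-X^x\|_T\to0$ in probability as $n\to\infty$.
\end{itemize}

\noindent
$\mathbf{(C_{3,\varepsilon})}$: There is a constant $C_0$ such that
$\eta_n\le C_0\gamma_nH_n^\varepsilon$ for all $n\ge1$.

\medskip
To deal with unbounded functionals, we let $\mathcal K$ be the class of
continuous functions $\V:\R^d\to\R_+$ with the following two properties.

\medskip\noindent
$\mathbf{(H)}$:
\begin{itemize}
\item[(i)] For every $T>0$ there is a constant $C_T$ such that, for all $n\ge1$
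and $x\in\R^d$,
\[
\E\Big[\sup_{0\le t\le T}\V\big(Y_t^{(n,x)}\big)\Big]\le C_T\,(1+\V(x)).
\]
\item[(ii)] $\sup_{n\ge1}\nu_0^{(n)}(\V)<+\infty$ a.s.
\end{itemize}

\begin{theorem}\label{th:1}
Let $\varepsilon<1$, and suppose that $\mathbf{(C_{0,1})}$, $\mathbf{(C_1)}$,
$\mathbf{(C_2)}$ and $\mathbf{(C_{3,\varepsilon})}$ hold.
\begin{itemize}
\item[\rm(a)] Almost surely, $\nu^{(n)}(F)\to\PP_{\nu_0}(F)$ for all bounded
$Sk$-continuous $F:\D\to\R$.
\item[\rm(b)] Let $T>0$ and let $F:\D\to\R$ be $Sk$-continuous. Suppose that,
for some $\V\in\mathcal K$, $\rho\in[0,1)$ and $C>0$,
\begin{equation}\label{eq:growth}
|F_T(\alpha)|\le C\sup_{0\le t\le T}\V^\rho(\alpha(t))
\qquad\text{for all }\alpha\in\D.
\end{equation}
Then $F_T$ is $\PP_{\nu_0}$-integrable and
$\nu^{(n)}(F_T)\to\PP_{\nu_0}(F_T)$ a.s.
\end{itemize}
\end{theorem}

When the marginals are only tight, the same conclusions hold along subsequences.

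\begin{theorem}\label{th:2}
Let $\varepsilon<1$, and suppose that $\mathbf{(C_{0,2})}$, $\mathbf{(C_1)}$,
$\mathbf{(C_2)}$ and $\mathbf{(C_{3,\varepsilon})}$ hold.
\begin{itemize}
\item[\rm(i)] Almost surely, $(\nu^{(n)})$ is tight on $\D$, and each weakly
convergent subsequence $(\nu^{(n_j)})$ has limit $\PP_\mu$, where
$\mu=\lim_j\nu_0^{(n_j)}$. If $T$ and $F$ are as in Theorem
\ref{th:1}{\rm(b)}, then a.s.\ $\nu^{(n_j)}(F_T)\to\PP_\mu(F_T)$ along all these
subsequences.
\item[\rm(ii)] Suppose in addition that
\begin{equation}\label{eq:weights}
\frac1{H_n}\sum_{k=1}^n\ \sup_{\ell\ge k+1}
\frac{|\eta_\ell-\eta_{\ell-1}|}{\gamma_\ell}\longrightarrow0 .
\end{equation}
Then, a.s., all these limits $\mu$ are invariant for $(P_t)$.
\end{itemize}
\end{theorem}

\subsection{Comparison with the original assumptions}

Theorems 1 and 2 of \cite{PP09} are the above statements with $\mathcal K$
replaced by a class $\mathcal K(\varepsilon)$. A continuous function $\V\ge0$
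belongs to that class if it satisfies $\mathbf{(H)}$(ii) and if, for some
$s\ge2$ and all $T>0$,
\begin{gather}
\sup_{n\ge1}\E\Big[\sup_{0\le t\le T}\V^s\big(Y^{(n,x)}_t\big)\Big]
\le C_T\V^s(x),\label{eq:old1}\\
\sum_{k\ge1}\frac{\eta_k}{H_k^2}\,\E\big[\V^2(\bX_{\Gamma_{k-1}})\big]<\infty,
\qquad
\sum_{k\ge1}\frac{N(k,T)-N(k-1,T)}{H_k^s}\,
\E\big[\V^{s(1-\varepsilon)}(\bX_{\Gamma_{k-1}})\big]<\infty,\label{eq:old2}
\end{gather}
where $N(k,T)=\max\{\ell:\Gamma_\ell\le\Gamma_k+T\}$ and $C_T$ is locally
bounded in $T$. By Jensen's inequality, \eqref{eq:old1} implies
$\mathbf{(H)}$(i). Thus $\mathcal K(\varepsilon)\subset\mathcal K$, and our
statements contain the original ones. The conditions \eqref{eq:old2} are not
used.

\begin{remark}
The second condition in \eqref{eq:old2} is a real restriction on the steps and
weights. The map $k\mapsto N(k,T)$ is strictly increasing (see Section
\ref{sec:th2}). So if $\gamma_n=\eta_n=1/n$, in which case $H_n\sim\log n$, the
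condition fails for every $s$ and every $\V\ge1$. Theorems \ref{th:1} and
\ref{th:2} allow this choice.
\end{remark}

\section{Proofs of Theorems \ref{th:1} and \ref{th:2}}\label{sec:proofs}

Lemma \ref{lem:series} is the averaging argument. Lemma \ref{lem:slln} turns it
into a strong law of large numbers, and Lemma \ref{lem:compare} uses this law to
compare $\nu^{(n)}$ with its marginal $\nu_0^{(n)}$.

We write $\E_k$ for the conditional expectation given $\bF_{\Gamma_{k-1}}$. For
$0<T<\infty$, we call a sequence $(\xi_k)_{k\ge1}$ of real random variables
\emph{$T$-adapted} if each $\xi_k$ is $\bF_{\Gamma_{k-1}+T}$-measurable.

We need two classical facts. First, for $p\in(1,2]$, martingale differences
$(D_j)$ in $L^p$ satisfy
\begin{equation}\label{eq:doob}
\E\sup_n\Big|\sum_{j\le n}D_j\Big|^p\le c_p\sum_j\E|D_j|^p,
\qquad c_p=2\Big(\frac p{p-1}\Big)^p .
\end{equation}
This is Doob's inequality combined with the bound
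$\E|\sum_{j\le n}D_j|^p\le2\sum_{j\le n}\E|D_j|^p$ of von Bahr and Esseen
\cite{vBE}. The latter follows by induction from
$|a+b|^p\le|a|^p+p\,\mathrm{sgn}(a)|a|^{p-1}b+2|b|^p$.

Second, on a separable metric space there is a countable family $\mathcal S$ of
$[0,1]$-valued Lipschitz functions which \emph{determines convergence}: if
probabilities $\mu_n,\mu$ satisfy $\mu_n(f)\to\mu(f)$ for all $f\in\mathcal S$,
then $\mu_n\to\mu$ weakly. Indeed, take the finite maxima of the functions
$1\wedge m(r-\mathrm{dist}(\cdot,a))_+$, with $m,r$ positive rationals and $a$
in a countable dense set. The indicator of any non-empty open set $O$ is an
increasing limit of such functions, so that $\liminf_n\mu_n(O)\ge\mu(O)$.

\subsection{Preliminary lemmas}

\begin{lemma}\label{lem:series}
Let $p\in(1,2]$, and let $(Z_k)$ be a $T$-adapted sequence such that
$\sum_k\gamma_k\E|Z_k|^p<\infty$ and $\E_kZ_k=0$ for all $k$. Then
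\begin{equation}\label{eq:max}
\E\sup_n\Big|\sum_{k=1}^n\gamma_kZ_k\Big|^p
\le c_p\,(T+\gamma_1)^{p-1}\sum_{k\ge1}\gamma_k\E|Z_k|^p,
\end{equation}
and the series $\sum_k\gamma_kZ_k$ converges a.s.
\end{lemma}

\begin{proof}
Let $L=T+\gamma_1$ and, for $u\in[0,L)$,
\[
I(u)=\{k\ge1:\ u+jL\in[\Gamma_{k-1},\Gamma_k)\text{ for some integer }j\ge0\}.
\]
The set $\{u:k\in I(u)\}$ is the interval $[\Gamma_{k-1},\Gamma_k)$ reduced
modulo $L$. Since $\gamma_k\le L$, it has Lebesgue measure $\gamma_k$. This
proves \eqref{eq:average}.

Let $k<\ell$ belong to $I(u)$. The interval $[\Gamma_{k-1},\Gamma_\ell)$
contains two distinct grid points, so $\Gamma_\ell\ge\Gamma_{k-1}+L$, and
therefore $\Gamma_{\ell-1}\ge\Gamma_{k-1}+T$. Hence $Z_k$ is
$\bF_{\Gamma_{\ell-1}}$-measurable. As $\E_\ell Z_\ell=0$, it follows that
$(Z_k)_{k\in I(u)}$ is a martingale difference sequence in its own filtration.
By \eqref{eq:average}, Jensen's inequality and \eqref{eq:doob},
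\begin{align*}
\E\sup_n\Big|\sum_{k=1}^n\gamma_kZ_k\Big|^p
&\le L^{p-1}\int_0^L\E\sup_n\Big|\sum_{k\le n,\ k\in I(u)}Z_k\Big|^p\,du\\
&\le c_pL^{p-1}\int_0^L\sum_{k\in I(u)}\E|Z_k|^p\,du
=c_pL^{p-1}\sum_{k\ge1}\gamma_k\E|Z_k|^p .
\end{align*}
Finally, apply \eqref{eq:max} to $(Z_k1_{\{k>m\}})_k$. It shows that the
oscillation of the partial sums from rank $m$ on tends to $0$ in $L^p$ as
$m\to\infty$. This oscillation is non-increasing in $m$, so it tends to $0$ a.s.
\end{proof}

\begin{lemma}\label{lem:slln}
Assume $\mathbf{(C_{3,\varepsilon})}$ with $\varepsilon<1$. Let $p\in(1,2]$, and
let $(\xi_k)$ be a $T$-adapted sequence such that
\[
M:=\sup_{n\ge1}\frac1{H_n}\sum_{k=1}^n\eta_k\,\E_k|\xi_k|^p<\infty
\qquad\text{a.s.}
\]
Then $\displaystyle\frac1{H_n}\sum_{k=1}^n\eta_k(\xi_k-\E_k\xi_k)\to0$ a.s.
\end{lemma}

\begin{proof}
Note that $\E_k\xi_k$ is well defined, since $\E_k|\xi_k|<\infty$ a.s. Set
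\[
\delta=(p-1)(1-\varepsilon)>0,\qquad
A_n=\sum_{k=1}^n\frac{\eta_k}{H_k^{1+\delta}}\,\E_k|\xi_k|^p .
\]
The indices $k$ with $2^j\le H_k<2^{j+1}$ contribute at most $2M\,2^{-j\delta}$
to $A_\infty$. Since $H_k\ge H_1>0$, we get $A_\infty<\infty$ a.s.

Fix an integer $a\ge1$ and let
\[
Z_k=\frac{\eta_k}{\gamma_kH_k}\,(\xi_k-\E_k\xi_k)\,1_{\{A_k\le a\}} .
\]
By $\mathbf{(C_{3,\varepsilon})}$, we have
$\gamma_k\big(\eta_k/(\gamma_kH_k)\big)^p\le C_0^{p-1}\eta_k/H_k^{1+\delta}$.
Since $A_k$ is $\bF_{\Gamma_{k-1}}$-measurable, $(Z_k)$ is $T$-adapted,
$\E_kZ_k=0$, and
\[
\sum_{k\ge1}\gamma_k\E|Z_k|^p
\le2^pC_0^{p-1}\,\E\sum_{k\ge1}(A_k-A_{k-1})1_{\{A_k\le a\}}
\le2^pC_0^{p-1}a .
\]
By Lemma \ref{lem:series}, the series
$\sum_k(\eta_k/H_k)(\xi_k-\E_k\xi_k)$ converges a.s.\ on $\{A_\infty\le a\}$.
As $a$ is arbitrary, it converges a.s., and Kronecker's lemma concludes the
proof.
\end{proof}

\begin{lemma}\label{lem:compare}
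Assume $\mathbf{(C_{0,2})}$, $\mathbf{(C_1)}$, $\mathbf{(C_2)}$ and
$\mathbf{(C_{3,\varepsilon})}$ with $\varepsilon<1$. Let $G:\D\to\R$ be bounded
and measurable, with $|G(\alpha)-G(\beta)|\le c\,(1\wedge\|\alpha-\beta\|_T)$
for some $c,T\in(0,\infty)$ and all $\alpha,\beta\in\D$. Then
$\Phi^G(x):=\E[G(X^x)]$ is bounded and continuous, and
\begin{equation}\label{eq:compare}
\nu^{(n)}(G)-\nu_0^{(n)}(\Phi^G)\longrightarrow0\qquad\text{a.s.}
\end{equation}
\end{lemma}

\begin{proof}
By $\mathbf{(C_1)}$, $\Phi^G$ is continuous. By $\mathbf{(C_2)}$(ii), the
functions $\Phi_k^G(x):=\E[G(Y^{(k,x)})]$ converge to $\Phi^G$ uniformly on
compact sets. Since $G=G_T$, the bounded sequence $\xi_k=G(\bX^{(k-1)})$ is
$T$-adapted. The Markov property and $\mathbf{(C_2)}$(i) give
$\E_k\xi_k=\Phi^G_{k-1}(\bX_{\Gamma_{k-1}})$. Lemma \ref{lem:slln} and
Ces\`aro's lemma now show that a.s., for every compact set $K$,
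\begin{align*}
\limsup_n\big|\nu^{(n)}(G)-\nu_0^{(n)}(\Phi^G)\big|
&\le\limsup_n\frac1{H_n}\sum_{k=1}^n\eta_k
\big|\Phi^G_{k-1}-\Phi^G\big|(\bX_{\Gamma_{k-1}})\\
&\le2\sup|G|\ \sup_n\nu_0^{(n)}(K^c).
\end{align*}
By $\mathbf{(C_{0,2})}$, the infimum of the last bound over $K$ is a.s.\ zero.
\end{proof}

\subsection{Proof of Theorem \ref{th:1}}

Assumption $\mathbf{(C_{0,1})}$ implies $\mathbf{(C_{0,2})}$. The two steps below
use only the latter, so they will also serve for Theorem \ref{th:2}.

\medskip\noindent
\textbf{Step 1: bounded functionals.}
Fix $T\in(0,\infty]$. We claim that a.s., for every subsequence $(n_j)$ along
which $\nu_0^{(n_j)}$ converges weakly to a probability $\mu$,
\begin{equation}\label{eq:claim}
\nu^{(n_j)}(F_T)\longrightarrow\PP_\mu(F_T)
\qquad\text{for all bounded $Sk$-continuous }F.
\end{equation}
Let $\mathcal S$ be a countable family of bounded Lipschitz functionals which
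determines convergence on $(\D,\dsk)$, and let $F\in\mathcal S$. If $T<\infty$,
Lemma \ref{lem:compare} applies to $G=F_T$, by \eqref{eq:metric}. Its conclusions
are preserved under uniform limits of sequences of functionals, and $F_m\to F$
uniformly as $m\to\infty$, again by \eqref{eq:metric}. So they also hold for
$G=F_\infty$.

Outside one null set, \eqref{eq:compare} thus holds for all $G=F_T$ with
$F\in\mathcal S$. There, for any subsequence as above,
\[
\lim_j\nu^{(n_j)}(F_T)=\lim_j\nu_0^{(n_j)}(\Phi^{F_T})
=\mu(\Phi^{F_T})=\PP_\mu(F_T),\qquad F\in\mathcal S .
\]
By the choice of $\mathcal S$, the images of $\nu^{(n_j)}$ under the measurable
map $\alpha\mapsto\alpha^T$ converge weakly to the image of $\PP_\mu$. This is
\eqref{eq:claim}.

\medskip\noindent
\textbf{Step 2: unbounded functionals.}
Let $T<\infty$, and let $F$ be $Sk$-continuous and satisfy \eqref{eq:growth}.
Choose $p\in(1,2]$ with $\rho p^2\le1$, and set
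$W(\alpha)=1+\sup_{t\le T}\V(\alpha(t))$. Then $|F_T|^p\le C^pW^{1/p}$.

Consider the $T$-adapted sequence given by $\xi_1=0$ and
$\xi_k=W(\bX^{(k-1)})^{1/p}$ for $k\ge2$. Since $W\ge1$, the Markov property and
$\mathbf{(H)}$(i) give
\[
0\le\E_k\xi_k\le\E_k\xi_k^p\le1+C_T\big(1+\V(\bX_{\Gamma_{k-1}})\big).
\]
By $\mathbf{(H)}$(ii), the weighted averages of the right-hand side are a.s.\
bounded. So Lemma \ref{lem:slln} applies, and it shows that the weighted
averages of $(\xi_k)$ are a.s.\ bounded too. The omitted term $W(\bX^{(0)})^{1/p}$
is finite, and we obtain
\begin{equation}\label{eq:ui}
\sup_n\nu^{(n)}(|F_T|^p)\le C^p\sup_n\nu^{(n)}(W^{1/p})<\infty\qquad\text{a.s.}
\end{equation}
Now apply \eqref{eq:claim} to $\varphi\circ F$, for all bounded continuous
$\varphi:\R\to\R$. It shows that the law of $F_T$ under $\nu^{(n_j)}$ converges
weakly to its law under $\PP_\mu$. By \eqref{eq:ui}, these laws are uniformly
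integrable. Hence a.s., along every subsequence as in Step 1, $F_T$ is
$\PP_\mu$-integrable and $\nu^{(n_j)}(F_T)\to\PP_\mu(F_T)$.

\medskip
Under $\mathbf{(C_{0,1})}$, we may take $n_j=j$ and $\mu=\nu_0$. Then Step 1 with
$T=\infty$ gives (a), and Step 2 gives (b). \qed

\subsection{Proof of Theorem \ref{th:2}}\label{sec:th2}

(i) Almost surely, every subsequence has a further subsequence along which
$\nu_0^{(n)}$ converges weakly. By Step 1, $\nu^{(n)}$ converges along it too.
Thus $(\nu^{(n)})$ is relatively compact, and it is tight by Prokhorov's theorem.
If $(\nu^{(n_j)})$ converges weakly, then so does $(\nu_0^{(n_j)})$, because
$\alpha\mapsto\alpha(0)$ is $Sk$-continuous. The other assertions are then Steps
1 and 2.

\medskip\noindent
(ii) Fix $t>0$ and a Lipschitz function $f:\R^d\to[0,1]$. We first check that
\begin{equation}\label{eq:shift}
\nu_t^{(n)}(f)-\nu_0^{(n)}(f)\longrightarrow0 .
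\end{equation}
Put $f_k=f(\bX_{\Gamma_{k-1}})$ and $m(k)=N(k-1,t)+1\ge k$. Then
$\Gamma_{m(k)-1}\le\Gamma_{k-1}+t<\Gamma_{m(k)}$, so that
$f(\bX_t^{(k-1)})=f_{m(k)}$. Since $\gamma_{m(k)}\le\gamma_k$, we have
$\Gamma_{m(k)}\le\Gamma_k+t<\Gamma_{m(k+1)}$. Hence $m$ is strictly increasing,
and $\sum_{k:\,m(k)\le n}\eta_{m(k)}f_{m(k)}\le\sum_{k\le n}\eta_kf_k$. It
follows that
\[
\sum_{k=1}^n\eta_k\,(f_{m(k)}-f_k)
\le\sum_{k=1}^n|\eta_k-\eta_{m(k)}|+\sum_{k:\ k\le n<m(k)}\eta_k .
\]
As $\Gamma_{m(k)}-\Gamma_k\le t$, we have
$|\eta_k-\eta_{m(k)}|\le t\sup_{\ell\ge k+1}|\eta_\ell-\eta_{\ell-1}|/\gamma_\ell$.
So the first sum on the right is $o(H_n)$, by \eqref{eq:weights}. The indices in
the second sum satisfy $\Gamma_n-\Gamma_{k-1}\le t$, so their steps $\gamma_k$
add up to at most $t$. By $\mathbf{(C_{3,\varepsilon})}$, that sum is at most
$C_0t\max(H_1^\varepsilon,H_n^\varepsilon)=o(H_n)$. Thus the upper limit of the
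left-hand side of \eqref{eq:shift} is at most $0$. Applying this also to $1-f$
proves \eqref{eq:shift}.

Next, Lemma \ref{lem:compare} with $G(\alpha)=f(\alpha(t))$ shows that $P_tf$ is
continuous and that $\nu_t^{(n)}(f)-\nu_0^{(n)}(P_tf)\to0$ a.s. Consequently,
a.s., every weak limit $\mu$ of $(\nu_0^{(n)})$ satisfies $\mu(P_tf)=\mu(f)$ for
all rational $t>0$ and all $f$ in a countable family which determines
convergence on $\R^d$. The equality extends to all $t\ge0$ by right continuity
of the paths. Hence $\mu P_t=\mu$ for all $t\ge0$. \qed

\end{document}
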